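\documentclass{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{{\mathbb{C}_\infty}}
\newcommand{\Cx}{\mathbb{C}_\infty^\times}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Oi}{{\mathcal{O}_\infty}}
\newcommand{\Ox}{{\mathcal{O}_{X,\infty}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ho}{\mathbin{\hat\otimes}}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sf}{Sf}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pr}{pr}

\newtheorem{mainteo}{Theorem}
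\renewcommand{\themainteo}{\Alph{mainteo}}
\newtheorem{teo}{Theorem}[section]
\newtheorem*{teo*}{Theorem}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}
\newtheorem{ex}[teo]{Example}

\title{Pellarin's identity for Drinfeld shtukas with an arbitrary pole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pellarin's identity, as generalized by Green--Papanikolas, Ferraro and Hu--Yau--Yu, says that the product of a special function of a Drinfeld module with a series over its period lattice is rational. Drinfeld modules are shtukas whose pole is fixed at infinity. We prove the identity for all uniformizable Drinfeld shtukas with vanishing cohomology, with both legs allowed to move, in any rank, in any genus, and for a place at infinity of any degree.

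The period lattice now lies in a one-dimensional formal module, possibly with an \'etale part, in place of the additive group. We show that these shtukas correspond bijectively to the lattices whose rank is at least the height of the ambient module. Drinfeld modules are the case of height zero.
\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

\noindent\textbf{Pellarin's identity.} Let $\C$ be the completed algebraic closure of $\F_q((\theta^{-1}))$. The following equality in $\C\langle t\rangle$ is due to Pellarin (\cite[Thm.~1]{Pel}):
\begin{equation}\label{eq pellarin}
\sum_{\substack{a\in\F_q[t]\\\text{monic}}}\frac{a(t)}{a(\theta)}=\prod_{i\geq1}\frac{1-t/\theta^{q^i}}{1-\theta/\theta^{q^i}}.
\end{equation}
The right hand side is $\tilde\pi/((\theta-t)\omega)$, where $\tilde\pi$ is the Carlitz period and $\omega$ is the function of Anderson and Thakur. The latter solves the equation $\omega^{(1)}=(t-\theta)\omega$, in which the twist raises the coefficients to the $q$-th power. At roots of unity, \eqref{eq pellarin} computes Dirichlet $L$-values in terms of Gauss--Thakur sums.

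\medskip
\noindent\textbf{The two legs of a shtuka.} The function $t-\theta$ defines a shtuka with a zero at $\theta$ and a pole at $\infty$. More generally, Drinfeld modules correspond to certain shtukas with pole at $\infty$ (\cite{Dr77,Mum}). In a general Drinfeld shtuka (\cite{Dr87}) the pole moves as freely as the zero. The difference equation and its special functions still make sense. However, once the Frobenius has a pole on the affine curve, the shtuka is not the motive of any Anderson module, and there is no evident lattice in $\C$ to sum over. In this paper we find the missing lattice and prove the corresponding identity.

\subsection{Generalization to an arbitrary pole}\label{subsection intro}

Let $X$ be a smooth, projective, geometrically irreducible curve of genus $g$ over $\F_q$, with function field $K$, and let $\infty$ be a closed point of degree $d$. We write $A$ for the ring of functions regular outside $\infty$ and $\Omega$ for its module of differentials. We write $\Oi\subseteq K_\infty$ for the completions of $\Ox\subseteq K$, $\C$ for the completed algebraic closure of $K_\infty$, and $\T:=\C\ho A$ for the Tate algebra.

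A point $x\in X(\C)$ is \emph{near infinity} if its reduction lies over $\infty$, or equivalently if it is given by a continuous homomorphism $\Oi\to\C$, $b\mapsto b(x)$. Examples are the points over $\infty$ and the canonical point $\Xi$.

\medskip
\noindent\textbf{Known results.} After the case of elliptic curves was settled by Green and Papanikolas (\cite[Thm.~7.1]{GP}), Ferraro proved the following (\cite[Thm.~A]{Fer1}).

\begin{teo*}[Ferraro]
Assume $d=1$ and fix an ideal $J\cong\Omega^{-1}$ of $A$. Let $\phi$ be a normalized Drinfeld module of rank $1$ with lattice $\rho_II$, where $I$ is an ideal, and set $\zeta_I:=\sum_{a\in I\setminus\{0\}}a^{-1}\otimes a$. The module of special functions of $\phi$ is $\rho_Ih_0\zeta_I^{-1}\cdot IJ$, where $h_0$ is a rational function of sign $1$ with an explicit divisor, defined over the Hilbert class field.
\end{teo*}

Later, in \cite[Thm.~7.3]{Fer2}, he showed that for Drinfeld modules of any rank, and any $d$, the lattice series pairs with the universal special function to give a rational differential. In rank $1$, Hu, Yau and Yu identified this differential with a Cauchy kernel for every $d$ (\cite[Thm.~C]{HYY1}, \cite[Thm.~C]{HYY2}), and treated higher weights and several variables (\cite{HYY2,HYY3}). In all these works the pole lies over $\infty$.

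\medskip
\noindent\textbf{Lattices in formal modules.} We replace $\C$ by an \emph{analytic $\Oi$-module} $G$. Its identity component $G^\circ$ is either $\C$, or the open unit disc with the action of a formal $\Oi$-module of finite height; moreover $G/G^\circ\cong(K_\infty/\Oi)^k$ for some $k$. A \emph{lattice} in $G$ is a projective $A$-module $\Lambda$ with an $\Oi$-linear map $P:K_\infty\otimes_A\Lambda\to G$ which embeds $\Lambda$ discretely (the full conditions are in Definitions \ref{def module} and \ref{def lattice}). When the height of $G$ is at most the rank of $\Lambda$, we construct an exponential $e:G/P(\Lambda)\xrightarrow{\sim}\C$, and we set
\[\omega_\Lambda:=e\circ P\in\C\ho\Hom_A(\Lambda,\Omega),\qquad
\zeta_\Lambda:=-\sum_{\substack{\lambda\in\Lambda\setminus\{0\}\\P(\lambda)\in G^\circ}}P(\lambda)^{-1}\otimes\lambda\in\C\ho\Lambda.\]
The series is summed over larger and larger finite subspaces. This matters, because in the formal case its terms do not tend to zero.

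\medskip
\noindent\textbf{New results.} We begin with the direct extension of Ferraro's theorem. For a rational function $f$ on $X_\C$, set $\Sf(f):=\{w\in\T\mid w^{(1)}=fw\}$.

\begin{mainteo}[Theorem \ref{teo rank one}]\label{A}
Let $\xi,\eta$ be points near infinity which are not Frobenius twists of each other. Let $V$ be an effective divisor of degree $g$ and $f$ a function with divisor $V^{(1)}-V+\xi-\eta^{(1)}$. Let $h$ be the unique differential with $\Div(h)\geq V-\xi-\eta$ and $\res_\xi h=1$. After multiplying $f$ by a constant, we have
\[\Sf(f)=\frac{h}{\zeta_\Lambda}\cdot\Hom_A(\Omega,\Lambda)\]
for a lattice $\Lambda$ of rank $1$. It is a lattice in the additive group if $\eta$ lies over $\infty$, and in a Lubin--Tate formal module otherwise.
\end{mainteo}

Ferraro's theorem, constant included, is the case $\xi=\Xi$, $\eta=\infty$ (Remark \ref{oss ferraro}). To see a new case, take $X=\mathbb{P}^1$. Choose $\alpha,u_0\in\C$ with $|\alpha|<|u_0|^{q-1}<1$, and solve recursively $u_k=\alpha u_{k+1}+u_{k+1}^q$. Then (Example \ref{ex line}) there are $c,\beta\in\Cx$ with $|\beta|=|u_0|^{q-1}$ such that
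\begin{equation}\label{eq example}
\lim_{n\to\infty}\ \sum_{(a_0,\dots,a_n)\in\F_q^{n+1}\setminus\{0\}}\frac{a_0+a_1t+\dots+a_nt^n}{a_0u_0+a_1u_1+\dots+a_nu_n}=c\prod_{i\geq0}\frac{1-\alpha^{q^{i+1}}t}{1-\beta^{q^i}t}.
\end{equation}
Identity \eqref{eq pellarin} has the same shape, with $\alpha=\theta^{-1}$, $u_k=\theta^k$ and $\beta=0$. At the other extreme $\alpha=0$, the right hand side of \eqref{eq example} is proportional to an Anderson--Thakur function, which is therefore itself a series of Pellarin's type.

We deduce Theorem \ref{A} from two statements valid in all ranks. A Drinfeld shtuka $\M\subseteq\M'\supseteq\tau\M$ is \emph{acyclic} if $H^0(\M)=H^1(\M)=0$. In that case $\M'$ has a global section $s$, unique up to scalars, which determines a rational section $s_*$ of the Serre dual of $\M$. The shtuka is \emph{uniformizable} if its legs are near infinity and it becomes trivial over $\T$.

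\begin{mainteo}[Theorems \ref{teo construction} and \ref{teo bijection}]\label{B}
Up to isomorphism, acyclic uniformizable Drinfeld shtukas of rank $r$ correspond bijectively to lattices of rank $r$ in analytic $\Oi$-modules $G$ of height at most $r$. The zero $\xi$ gives the action of $\Oi$ on the tangent space of $G$. The pole $\eta$ is given by
\[b(\eta)=\lim\frac{e([b]z)}{e(z)}\qquad(b\in\Ox),\]
as $z$ tends to the boundary of $G^\circ$ along circles containing no lattice point. If $\xi$ does not lie over $\infty$, then $\eta$ lies over $\infty$ exactly when the height is less than $r$.
\end{mainteo}

\begin{mainteo}[Theorem \ref{teo identity}]\label{C}
For every acyclic uniformizable Drinfeld shtuka, with lattice $\Lambda$, we have $s=\omega_\Lambda$ and $s_*=\zeta_\Lambda$ for a suitable scaling of $s$. Hence $\zeta_\Lambda\cdot\omega_\Lambda^{(k)}$ is the rational differential $s_*\cdot\tau^ks$, for all $k\in\mathbb{Z}$. If $\xi\neq\eta$, the poles of $\zeta_\Lambda\cdot\omega_\Lambda$ are exactly $\xi$ and $\eta$; they are simple, with residues $1$ and $-1$.
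\end{mainteo}

By Theorem \ref{B}, both hypotheses are necessary for a shtuka to come from a lattice. For irreducible shtukas, acyclicity is just the normalization $\deg\M=r(g-1)$ (Lemma \ref{lemma vanishing}). We do not treat shtukas with more than one zero and one pole.

Several ideas come from earlier work. In height $0$ and with $\xi=\Xi$, Theorem \ref{B} amounts to Drinfeld's uniformization of elliptic modules, and $\omega_\Lambda,\zeta_\Lambda$ are, up to sign conventions, the universal eigenvectors of \cite{Fer2}. Their description through residue duality goes back to \cite{Poo,Fer2}. The interpolation polynomials of Section \ref{section disc} underlie Ore--Elkies--Poonen duality, and were applied to Pellarin's series in \cite{Per,HYY3}. Shtukas of rank $1$ with two moving legs are the basis of Anderson's solitons (\cite{And94,And06}), and the covering in Section \ref{section converse} is modeled on his uniformizability criterion (\cite{And86}). Our modules $G$ are analogues of Fargues' rigid analytic $p$-divisible groups (\cite{Far}), and Proposition \ref{prop coordinate} is an elementary one-dimensional counterpart of the classification of Scholze and Weinstein (\cite{SW}). Moduli spaces of shtukas are uniformized by local ones in \cite{AH,HX,LH}; we do not use those results, and to our knowledge they give no lattice series.

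The paper is organized as follows. Section \ref{section notation} introduces $s$ and $s_*$. Section \ref{section disc} proves the convergence of $e$ and $\zeta_\Lambda$. Section \ref{section direct} goes from lattices to shtukas, and Section \ref{section converse} goes back. Section \ref{section rank one} treats rank $1$.

\section{Notation and basic notions}\label{section notation}

We keep the notation of Subsection \ref{subsection intro} and add the following conventions.
\begin{itemize}
\item[-] Unless otherwise stated, tensor products, subspaces and linear maps are over $\F_q$. For a vector space $E$, $\C\ho E$ is the completion of $\C\otimes E$ for the sup norm. The twist $x\mapsto x^{(1)}$ acts on the factor $\C$, and its fixed space is $E$.
\item[-] We fix a uniformizer $\pi\in K$ at $\infty$ and a nonconstant $t\in A$. Then $A$ is finite free over $\F_q[t]$, $K=\Ox[t]$, and $\T=A\otimes_{\F_q[t]}\C\langle t\rangle$.
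\item[-] $\cO_\C$ is the valuation ring of $\C$, and $\m$ is its maximal ideal.
\item[-] For a quasi-coherent sheaf $\M$ on $X_\C$, we denote by $M$, $M_\infty$, $M_K$ its modules of sections over $\C\otimes A$, $\C\otimes\Ox$, $\C\otimes K$. The sheaf is glued from these modules, and its cohomology is that of the complex $M\oplus M_\infty\to M_K$.
\end{itemize}

\subsection{Residue duality}

Let $\Lambda$ be a projective $A$-module of finite rank $r\geq1$. We set
\[\Lambda_K:=K\otimes_A\Lambda,\quad\Lambda_\infty:=K_\infty\otimes_A\Lambda,\quad\Lambda^\vee:=\Hom_A(\Lambda,\Omega),\quad\hat\Lambda:=\Hom_{\F_q}(\Lambda,\F_q).\]
A dot denotes the $\Omega$-valued pairing of $\Lambda$ and $\Lambda^\vee$, and its extensions. The space $\hat\Lambda$ is compact. The forms vanishing on $a\Lambda$ for some nonzero $a\in A$ make up a dense subspace $\hat\Lambda_\tors$. We view elements of $\C\ho\Lambda$ as continuous linear maps $\hat\Lambda\to\C$.

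Let $\res_\infty$ be the residue at $\infty$ followed by the trace to $\F_q$. The pairing $\res_\infty(v\cdot\mu)$ identifies $\Lambda^\vee$ with the continuous dual of the compact space $\Lambda_\infty/\Lambda$ (see \cite[Thm.~8]{Poo} and \cite[Section 2]{Fer2}). Therefore $\C\ho\Lambda^\vee$ is the space of continuous linear maps $\Lambda_\infty/\Lambda\to\C$, and
\[\cC:=K\otimes_A(\C\ho\Lambda^\vee)\]
is the space of continuous linear maps $F:\Lambda_\infty\to\C$ which vanish on $a\Lambda$ for some $a\neq0$. In these terms $(bF)(v)=F(bv)$ for $b\in K$, and $F^{(1)}=F^q$. Restriction to $\Lambda$ gives an isomorphism
\begin{equation}\label{eq restriction}
\cC/(\C\ho\Lambda^\vee)\cong\C\otimes\hat\Lambda_\tors.
\end{equation}

Extend $\res_\infty$ to $\C\ho(K\otimes_A\Omega)$ by $\C$-linearity and continuity. For $y\in\C\ho\Lambda_K$ and $F\in\cC$, set $\{y,F\}:=\res_\infty(y\cdot F)$. This pairing is bounded, and $\{by,F\}=\{y,bF\}$ for $b\in K$. We have $\{v,F\}=F(v)$ for $v\in\Lambda_K$. Consequently $\{y,F\}=y(\chi)$ if $y\in\C\ho\Lambda$ and $F|_\Lambda=\chi\in\hat\Lambda$.

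\subsection{Drinfeld shtukas and their canonical sections}

\begin{Def}
A \emph{Drinfeld shtuka} of rank $r$ is a pair of vector bundles $\M\subseteq\M'$ of rank $r$ on $X_\C$ with an injection $\M^{(1)}\to\M'$, such that both cokernels have length $1$. We view the injection as a $q$-semilinear map $\tau$, with image $\tau\M$. The \emph{pole} $\eta$ is the support of $\M'/\M$, and the \emph{zero} $\xi$ is the support of $\M'/\tau\M$.

The shtuka is \emph{acyclic} if $H^0(\M)=H^1(\M)=0$. It is \emph{uniformizable} if $\xi$ and $\eta$ are near infinity and, for some projective $A$-module $\Lambda$, there is a $\T$-linear isomorphism $\T\otimes_{\C\otimes A}M\cong\C\ho\Lambda^\vee$ which turns $\tau$ into the twist.
\end{Def}

The last condition makes sense because $M$, $M'$ and $\tau M$ agree over $\T$. It determines $\Lambda^\vee$ as the module of $\tau$-invariants. The next lemma is due to Drinfeld (cf.\ \cite{Mum}).

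\begin{lemma}\label{lemma vanishing}
Suppose that neither $\M$ nor its dual has a nonzero $\tau$-invariant rational section. Then $H^0(\M')=0$ or $H^1(\M)=0$. In particular, if $\deg\M=r(g-1)$, the shtuka is acyclic.
\end{lemma}
\begin{proof}
Either $h^0(\M)=h^0(\M')$ or $h^1(\M)=h^1(\M')$. In the first case $\tau$ is a semilinear automorphism of $H^0(\M)=H^0(\M')$. By Lang's theorem this space is spanned by invariants, so it is zero. In the second case $\Hom(\M',\Omega_{X_\C})$ maps bijectively to both $\Hom(\M,\Omega_{X_\C})$ and $\Hom(\M^{(1)},\Omega_{X_\C})$, so it is zero for the same reason, and we apply Serre duality.
\end{proof}

Consider an acyclic shtuka, and fix a basis $s$ of the line $H^0(\M')$. As $\tau\M$ has no global sections, there is a unique $\C$-linear form $\partial$ on $\M'/\tau\M$ with $\partial(s)=1$. The Serre dual $\N:=\mathcal{H}om(\M,\Omega_{X_\C})$ is acyclic too, so $H^0(\N(\xi))\cong\N(\xi)/\N$. This justifies the following definition.

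\begin{Def}
The \emph{adjoint section} is the unique $s_*\in H^0(\N(\xi))$ such that $\res_\xi(s_*\cdot m)=\partial(m)$ for all local sections $m$ of $\M$ at $\xi$.
\end{Def}

If the shtuka is also uniformizable, then $\T\otimes_{\C\otimes A}N=\C\ho\Lambda$. We can thus view $s$ in $\C\ho\Lambda^\vee$, $s_*$ in $\C\ho\Lambda$, and $M'_K$ inside $\cC$.

\begin{lemma}\label{lemma basic}
For an acyclic uniformizable shtuka, the following hold.
\begin{enumerate}
\item[(i)] $M=KM_\infty\cap(\C\ho\Lambda^\vee)$ and $M'=KM'_\infty\cap(\C\ho\Lambda^\vee)$. Moreover $M'_\infty=M_\infty\oplus\C s$.
\item[(ii)] $\cC=(\C\ho\Lambda^\vee)\oplus M_\infty$ and $K\otimes_A(\C\ho\Lambda)=(\C\ho\Lambda)\oplus N_\infty$. Moreover $\{N_\infty,M_\infty\}=0$.
\item[(iii)] For $\chi\in\hat\Lambda_\tors$ there is a unique $m_\chi\in M_\infty$ with $m_\chi|_\Lambda=\chi$. These elements span $M_\infty$ over $\C$, and
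\[m_\chi-\tau m_\chi=s_*(\chi)\,s.\]
\end{enumerate}
\end{lemma}
\begin{proof}
For nonzero $a\in A$ we have $\T/a\T=\C\otimes A/aA$. Hence $M_K/M\cong\cC/(\C\ho\Lambda^\vee)$, and similarly for $M'$ and $N$. This gives (i), as $s$ generates $\M'/\M$. Acyclicity means $M_K=M\oplus M_\infty$ and $N_K=N\oplus N_\infty$, which gives the decompositions in (ii). The products $N_\infty\cdot M_\infty$ are regular over $\infty$, so they have no residue there.

The first claims of (iii) follow from (ii) and \eqref{eq restriction}. The element $m_\chi-\tau m_\chi$ of $M'_\infty$ vanishes on $\Lambda$, so it is a multiple of $s$; applying $\partial$, the factor is $\partial(m_\chi)$. Choose $a\neq0$ with $\chi(a\Lambda)=0$, so that $am_\chi\in M$. The form $\res_\infty$ kills $\C\ho\Omega$, and on $\C\otimes(a^{-1}\Omega/\Omega)$ it is minus the sum of the residues at the zeros of $a$. The only other possible pole of the rational differential $s_*\cdot m_\chi$ is $\xi$. By the residue theorem,
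\[s_*(\chi)=\{s_*,m_\chi\}=\res_\xi(s_*\cdot m_\chi)=\partial(m_\chi).\qedhere\]
\end{proof}

\section{Exponentials and zeta functions on a disc}\label{section disc}

The goal of this section is to attach an exponential and a zeta function to any sufficiently large discrete subspace of a disc.

Let $\D$ be either $\C$ or $\m$. Asymptotic statements refer to a radius $\rho$ tending to the radius of $\D$. An \emph{additive series} is a series $F=\sum_ic_iz^{q^i}$ converging on the disc under consideration, and $\|F\|_\rho:=\max_i|c_i|\rho^{q^i}$. If $\rho\in|\Cx|$, then $F$ maps the closed disc of radius $\rho$ onto the one of radius $\|F\|_\rho$.

\begin{Def}
A subspace $L\subseteq\D$ is \emph{discrete} if $L_\rho:=\{\lambda\in L\mid|\lambda|\leq\rho\}$ is finite for every $\rho$ less than the radius of $\D$. It is \emph{thick} if moreover the following function is unbounded:
\[\Phi_L(\rho):=\rho\prod_{\lambda\in L_\rho\setminus\{0\}}\frac{\rho}{|\lambda|}.\]
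\end{Def}

When $\D=\C$ every discrete subspace is thick. By the theory of Newton polygons, if $F\neq0$ vanishes on $L$ then $\|F\|_\rho/\Phi_L(\rho)$ is nondecreasing. This ratio is constant if and only if the zeros of $F$ are simple and all lie in $L$.

\begin{lemma}\label{lemma liouville}
Let $L$ be thick. If an additive series $F$ vanishes on $L$, $F'(0)=0$, and $\|F\|_\rho=O(\Phi_L(\rho))$, then $F=0$.
\end{lemma}
\begin{proof}
We can write $F=F_1^q$ with $F_1$ additive. Then $F_1$ vanishes on $L$ and $\|F_1\|_\rho=o(\Phi_L(\rho))$, so $F_1=0$.
\end{proof}

For a finite subspace $W\subseteq L$, set
\[e_W(z):=z\prod_{\lambda\in W\setminus\{0\}}\Bigl(1-\frac z\lambda\Bigr),\qquad\zeta_W:=-\sum_{\lambda\in W\setminus\{0\}}\lambda^{-1}\otimes\lambda.\]

\begin{prop}\label{prop limits}
Let $L$ be thick, and let $W$ run through the directed set of its finite subspaces.
\begin{enumerate}
\item[(i)] The $e_W$ converge, uniformly on closed subdiscs, to a surjective additive series $e_L:\D\to\C$ with kernel $L$, derivative $1$, and $\|e_L\|_\rho=\Phi_L(\rho)$.
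\item[(ii)] The $\zeta_W$ converge to an element $\zeta_L\in\C\ho L$.
\item[(iii)] For every linear $\chi:L\to\F_q$ there is a unique additive series $y_\chi$ on $\D$ with $y_\chi|_L=\chi$ and $y_\chi-y_\chi^q\in\C e_L$. It satisfies
\[y_\chi-y_\chi^q=\zeta_L(\chi)\,e_L,\qquad\|y_\chi\|_\rho=O(\Phi_L(\rho)^{1/q}).\]
\end{enumerate}
\end{prop}
\begin{proof}
The polynomial
\[y_{W,\chi}(z):=e_W(z)\sum_{\lambda\in W\setminus\{0\}}\frac{\chi(\lambda)}{z-\lambda}\]
is the only one of degree less than $\#W$ which agrees with $\chi$ on $W$. It is additive, since by the nonvanishing of Moore determinants an additive polynomial with these properties exists. Its derivative is $\zeta_W(\chi)$. As $y_{W,\chi}-y_{W,\chi}^q$ vanishes on $W$ and has degree at most $\#W$, we get
\begin{equation}\label{eq finite AS}
y_{W,\chi}-y_{W,\chi}^q=\zeta_W(\chi)\,e_W.
\end{equation}

Suppose $L_\rho\subseteq W\subseteq W'=W\oplus\F_qw$, with $w$ of least norm in $w+W$. Then $|w|>\rho$ and $|w-\lambda|=\max(|w|,|\lambda|)$ for $\lambda\in W$, so $|e_W(w)|=\Phi_W(|w|)\geq\Phi_L(\rho)$. We have
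\[e_{W'}=e_W-\frac{e_W^q}{e_W(w)^{q-1}},\qquad y_{W',\chi}=y_{W,\chi}+c\,e_W,\qquad\zeta_{W'}(\chi)=\zeta_W(\chi)+c,\]
where $c=(\chi(w)-y_{W,\chi}(w))/e_W(w)$. If $\kappa$ bounds the numbers $|\lambda|^{-1}$ for $\lambda\in L\setminus\{0\}$, then \eqref{eq finite AS} gives $|y_{W,\chi}(w)|\leq\max(1,(\kappa|e_W(w)|)^{1/q})$. Therefore
\[|c|\leq\max\bigl(\Phi_L(\rho)^{-1},\ \kappa^{1/q}\Phi_L(\rho)^{1/q-1}\bigr),\]
which tends to $0$ uniformly in $\chi$, $W$ and $w$. Since $\|e_W\|_{\rho_0}=\Phi_L(\rho_0)$ for $\rho_0\leq\rho$, the three nets are Cauchy by the ultrametric inequality.

The limit $e_L$ vanishes on $L$ and has unbounded norms $\Phi_L(\rho)$, which proves (i). Equation \eqref{eq finite AS} passes to the limit. Any additive $y$ with $y-y^q\in\C e_L$ has $\|y\|_\rho=O(\Phi_L(\rho)^{1/q})$, so it is zero if it vanishes on $L$. This proves uniqueness.
\end{proof}

\begin{oss}
If $L$ is infinite and discrete but not thick, the $\zeta_W$ diverge. Indeed, let $W\subsetneq W'$ and let $\chi$ vanish on $W$ but not on $W'$. Then $y_{W',\chi}=\zeta_{W'}(\chi)e_{W'\cap\ker\chi}$ takes the value $1$ on $\D$, so $\|\zeta_{W'}-\zeta_W\|\geq1/\sup\Phi_L$.
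\end{oss}

\section{The shtuka attached to a lattice}\label{section direct}

In the first subsection we find out which lattices are thick. In the second we build a shtuka out of the periodic additive functions which grow no faster than the exponential.

\subsection{Lattices and their growth}

\begin{Def}\label{def module}
Let $\xi$ be a point near infinity. An \emph{analytic $\Oi$-module} with characteristic point $\xi$ is an $\Oi$-module $G$, with action $b\mapsto[b]$, together with a submodule $G^\circ$ such that $G/G^\circ\cong(K_\infty/\Oi)^k$ for some integer $k\geq0$, and such that one of the following holds.
\begin{enumerate}
\item[(a)] $G^\circ=\C$ and $[b]z=b(\xi)z$. In this case we set $n:=0$.
\item[(b)] $G^\circ=\m$ as an $\F_q$-vector space, each $[b]$ is an additive series with coefficients in $\cO_\C$ and derivative $b(\xi)$, and $[\pi]$ has Weierstrass degree $q^{dn}$ for some integer $n\geq1$.
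\end{enumerate}
The \emph{height} of $G$ is $\hgt G:=n+k$. An isomorphism is an $\Oi$-linear bijection which identifies the submodules $G^\circ$ by means of an invertible additive series.
\end{Def}

In case (b), $G^\circ$ is a formal $\Oi$-module of height $n$; for $n=1$ it is a Lubin--Tate module.

\begin{Def}\label{def lattice}
A \emph{lattice} in $G$ is a projective $A$-module $\Lambda$ of finite rank with an $\Oi$-linear map $P:\Lambda_\infty\to G$ such that:
\begin{enumerate}
\item[(L1)] $P$ is injective on $\Lambda$, and $L:=P(\Lambda)\cap G^\circ$ is discrete;
\item[(L2)] $G=G^\circ+P(\Lambda)$;
\item[(L3)] $P(\Lambda_\infty)\neq P(\Lambda)$.
\end{enumerate}
\end{Def}

For $G=\C$ and $\xi=\Xi$ these are the usual period lattices. We identify $L$ with a subspace of $\Lambda$ when convenient. The submodule $U:=P^{-1}(G^\circ)$ has torsion quotient, so it is open. On $G^\circ$ we have $|[b]z|\leq|z|$, and $[\pi^j]\to0$ uniformly on closed subdiscs. It follows that $P|_U$ is continuous.

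Set $\sigma(\rho):=\|[\pi]\|_\rho$ and $Q:=q^d$. In case (a) $\sigma(\rho)=|\pi(\xi)|\rho$, and in case (b) $\sigma(\rho)=\rho^{Q^n}$ for large $\rho$.

\begin{prop}\label{prop growth}
Let $\Lambda$ be a lattice of rank $r$ in $G$. Then $L$ is thick if and only if $\hgt G\leq r$. If $[\pi]\neq0$ on $G^\circ$, then $\delta(\rho):=\log\Phi_L(\rho)-\log\Phi_L(\sigma(\rho))$ is positive, and for large $\rho$
\[\delta(\rho)=Q^{r-\hgt G}\,\delta(\sigma(\rho)).\]
\end{prop}
\begin{proof}
By (L2) we have $\Lambda+U=\Lambda_\infty$ and $\Lambda_\infty/U\cong G/G^\circ$, so $k\leq r$. If $[\pi]$ kills $G^\circ$ we are in case (a), where $L$ is thick and $\hgt G=k$. Assume this does not happen.

The open submodules $U_\rho:=\{v\in U\mid|P(v)|\leq\rho\}$ exhaust $U$. As $\Lambda_\infty/\Lambda$ is compact, $\Lambda+U_\rho=\Lambda_\infty$ for large $\rho$. Then $\#L_\rho=\#(\Lambda\cap U_\rho)$ is the volume of $U_\rho$, for the Haar measure in which $\Lambda$ has covolume $1$.

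For large $|z|$ we have $|[\pi]z|=\sigma(|z|)$. Hence, for large $\rho$, the map from $\pi^{-1}U_{\sigma(\rho)}$ to $\pi^{-1}U/U$ has kernel $U_\rho$. The target has $Q^k$ elements, so the map is onto for large $\rho$. Comparing volumes,
\[\#L_\rho=Q^{r-k}\,\#L_{\sigma(\rho)}.\]
Now $\delta(\rho)=\int_{\sigma(\rho)}^\rho\#L_x\,d\log x$ and $d\log\sigma(x)=Q^n\,d\log x$, which gives the formula. Fix a large $\rho_0$ and set $\rho_j:=\sigma^{-j}(\rho_0)$. These radii tend to the radius of $G^\circ$, and the increments of $\log\Phi_L(\rho_j)$ form a geometric sequence of ratio $Q^{r-\hgt G}$. The first claim follows.
\end{proof}

\subsection{Periodic functions of moderate growth}

Fix a lattice with $\hgt G\leq r=\rk\Lambda$. Using (L2), we extend the functions of Proposition \ref{prop limits} to $G$: for $z\in G^\circ$, $\lambda\in\Lambda$ and $\chi\in\hat\Lambda$,
\[e(z+P(\lambda)):=e_L(z),\qquad y_\chi(z+P(\lambda)):=y_{\chi|_L}(z)+\chi(\lambda).\]

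\begin{Def}
The \emph{Pellarin zeta function} of the lattice is $\zeta_\Lambda:=\zeta_L\in\C\ho\Lambda$. Its \emph{special function} is $\omega_\Lambda:=e\circ P\in\C\ho\Lambda^\vee$.
\end{Def}

By (L3), $\omega_\Lambda\neq0$. On all of $G$ we have
\begin{equation}\label{eq AS}
y_\chi-y_\chi^q=\zeta_\Lambda(\chi)\,e.
\end{equation}

Let $\cF'$ be the space of linear maps $F:G\to\C$ such that $F\circ P\in\cC$ and $F|_{G^\circ}$ is an additive series with $\|F\|_\rho=O(\Phi_L(\rho))$. Let $\cF\subseteq\cF'$ be defined by $\|F\|_\rho=o(\Phi_L(\rho))$.

\begin{lemma}\label{lemma spaces}
The space $\cF$ is spanned over $\C$ by the $y_\chi$ with $\chi\in\hat\Lambda_\tors$. Writing $\tau F:=F^q$, we have
\[\cF'=\cF\oplus\C e=\tau\cF\oplus\C e.\]
The ring $\Ox$ acts on $\cF$ and $\cF'$ by $bF:=F\circ[b]$. It acts on $\cF'/\tau\cF$ through $\xi$, and on $\cF'/\cF$ through a point $\eta$ near infinity. The point $\eta$ lies over $\infty$ if and only if $\hgt G<r$ or $[\pi]$ kills $G^\circ$.
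\end{lemma}
\begin{proof}
These $y_\chi$ lie in $\cF$, while $e\in\cF'\setminus\cF$. From any $F\in\cF'$ we can subtract a combination of them so that it vanishes on $P(\Lambda)$ and has derivative $0$. The result is zero by Lemma \ref{lemma liouville} and (L2). This proves the description of $\cF$ and the first decomposition, and the second follows from \eqref{eq AS}. In particular $\tau\cF$ is the kernel of $F\mapsto F'(0)$.

For $b\in\Ox$ we have $F\circ[b]\circ P=b(F\circ P)\in\cC$ and $\|F\circ[b]\|_\rho\leq\|F\|_\rho$, so both spaces are stable. The derivative gets multiplied by $b(\xi)$. The action on the line $\cF'/\cF$ is a homomorphism $b\mapsto b(\eta)$, characterized by
\begin{equation}\label{eq pole}
\|e\circ[b]-b(\eta)e\|_\rho=o(\|e\|_\rho).
\end{equation}
Thus $|b(\eta)|=\lim\|e\circ[b]\|_\rho/\|e\|_\rho\leq1$. If $[\pi]$ kills $G^\circ$, then $\pi(\eta)=0$. Otherwise $|\pi(\eta)|=\lim\exp(-\delta(\rho))$. By Proposition \ref{prop growth}, this is $0$ if $\hgt G<r$, and lies strictly between $0$ and $1$ if $\hgt G=r$.
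\end{proof}

Since $\omega_\Lambda\neq0$, the map $F\mapsto F\circ P$ embeds $\cF'$ in $\cC$. We define
\[M_\infty:=\cF\circ P,\qquad M_K:=KM_\infty,\qquad M:=M_K\cap(\C\ho\Lambda^\vee).\]
Both $M$ and $M_\infty$ span $M_K$ over $K$, so they glue to a quasi-coherent sheaf $\M$ on $X_\C$. In the same way $\cF'$ gives a sheaf $\M'$, and $F\mapsto F^q$ gives a semilinear injection $\tau:\M\to\M'$.

\begin{teo}\label{teo construction}
The triple $(\M,\M',\tau)$ is an acyclic uniformizable Drinfeld shtuka of rank $r$, with zero $\xi$ and pole $\eta$. We can take $s=\omega_\Lambda$, and then $s_*=\zeta_\Lambda$.
\end{teo}
\begin{proof}
By Lemma \ref{lemma spaces} and \eqref{eq restriction}, $\cC=(\C\ho\Lambda^\vee)\oplus M_\infty$. Hence $M_K=M\oplus M_\infty$, so $\M$ has no cohomology.

Next we show that $\M$ is a vector bundle. Set $S:=M\cap tM_\infty$, so that $tM_\infty=S\oplus M_\infty$. Iterating,
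\[M_K=\bigcup_{j\geq0}t^jM_\infty=\Bigl(\bigoplus_{j\geq0}t^jS\Bigr)\oplus M_\infty.\]
Therefore $M=S\otimes\F_q[t]$ and $M_K=S\otimes\F_q(t)$. The module $M_\infty$ contains $S\otimes t^{-1}\F_q[t^{-1}]_{(t^{-1})}$, and they are equal because both are complements of $M$. So the direct image of $\M$ under the finite map $t:X\to\mathbb{P}^1$ is $S\otimes_\C\cO(-1)$. The space $t^{-1}S$ consists of the elements of $M_\infty$ vanishing on $t\Lambda$, so $\dim_\C S=\dim\Lambda/t\Lambda=r\deg(t)$. Thus $\M$ is coherent of rank $r$. It is torsion-free, because $\cC$ has no $\C\otimes A$-torsion.

The quotient $M'/M$ embeds in $M'_K/M_K=K\otimes_\Ox(\cF'/\cF)$ and spans it over $K$. By Lemma \ref{lemma spaces}, $\M'/\M$ is then the skyscraper sheaf of length $1$ at $\eta$. As the twist is bijective on $\cC$ and on $\C\ho\Lambda^\vee$, we have $\tau M=\tau M_K\cap(\C\ho\Lambda^\vee)$, and the same argument shows that $\M'/\tau\M$ has length $1$ and is supported at $\xi$. In particular $\M'$ is coherent and torsion-free, and we have a shtuka.

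For uniformizability, consider the natural map $\T\otimes_{\C\otimes A}M=S\otimes_\C\C\langle t\rangle\to\C\ho\Lambda^\vee$. It is a map of free $\C\langle t\rangle$-modules of equal rank. Let $\Delta$ be its determinant with respect to a basis of $S$ and an $\F_q[t]$-basis of $\Lambda^\vee$. Since $M_K$ surjects onto $\cC/(\C\ho\Lambda^\vee)$, the map is onto modulo every nonzero $a\in\F_q[t]$. So $\Delta$ has no zeros in $\overline{\F}_q$. Since the legs are near infinity, $M$, $M'$ and $\tau M$ generate the same $\C\langle t\rangle$-submodule, so $\Delta^{(1)}/\Delta$ is a unit. The finite set of zeros of $\Delta$ is thus permuted by $x\mapsto x^q$. It is therefore contained in $\overline{\F}_q$, hence empty, and $\Delta$ is a unit.

Finally, $\omega_\Lambda$ is a nonzero element of $M'\cap M'_\infty=H^0(\M')$, and $m_\chi=y_\chi\circ P$. By \eqref{eq AS} and Lemma \ref{lemma basic}(iii), $s_*$ and $\zeta_\Lambda$ agree on the dense subspace $\hat\Lambda_\tors$.
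\end{proof}

Since $|e(z)|=\|e\|_{|z|}$ on circles which contain no point of $L$, equation \eqref{eq pole} gives the formula for the pole stated in Theorem \ref{B}.

\section{The lattice attached to a shtuka}\label{section converse}

We now invert the previous construction. Fix an acyclic uniformizable shtuka and a section $s$, and write $\zeta:=s_*\in\C\ho\Lambda$. We define $G$ as an Artin--Schreier covering of $\C$ with group $\Lambda$, we show that its identity component is a union of closed discs, and we find a coordinate on this union.

\subsection{An Artin--Schreier covering of the line}

Consider the Banach space $B:=\C\times(\C\ho\Lambda)$. We identify $x=(z,y)\in B$ with the $\C$-linear form on $M'_\infty$ given by $x(s)=z$ and $x(m)=\{y,m\}$ for $m\in M_\infty$. This form determines $x$, because $x(m_\chi)=y(\chi)$. For $b\in\Ox$, set $([b]x)(m):=x(bm)$ for all $m\in M'_\infty$.

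\begin{lemma}\label{lemma action}
The operators $[b]$ preserve $B$ and are uniformly bounded. For every $x\in B$ we have $[t^{-j}]x\to0$. The kernel of $[t^{-1}]$ has finite dimension over $\C$.
\end{lemma}
\begin{proof}
Let $\pr$ be the projection onto $\C\ho\Lambda$ along $N_\infty$, from Lemma \ref{lemma basic}(ii). Since $bs-b(\eta)s\in M_\infty$, $\{y,s\}=0$ and $\{N_\infty,M_\infty\}=0$, we have
\[[b](z,y)=\bigl(b(\eta)z+\{by,s\},\ \pr(by)\bigr).\]
The direct image of $\N$ under $t$ is an acyclic vector bundle on $\mathbb{P}^1_\C$, hence a sum of copies of $\cO(-1)$. So $N$ has a $\C[t]$-basis in which $\pr$ takes the polynomial part of each coordinate. This basis differs from an $\F_q[t]$-basis of $\Lambda$ by an invertible matrix over $\C\langle t\rangle$, so it defines an equivalent norm, and $\pr$ is bounded. As $\|by\|\leq\|y\|$ and $|b(\eta)|\leq1$, the first claim follows.

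In the same basis, $y\mapsto\pr(t^{-1}y)$ is the shift $\sum c_it^i\mapsto\sum c_{i+1}t^i$ in each coordinate. Its kernel has finite dimension, and its powers tend to $0$ pointwise. Moreover $t^{-j}(\eta)\to0$. Finally $\{t^{-j}y,s\}\to0$: by density we may take $y=\lambda\in\Lambda$, and then this is $s(t^{-j}\lambda)$.
\end{proof}

By the lemma, the action extends by continuity to $\Oi$. It remains uniformly bounded, and $[\pi^j]\to0$ pointwise. We define
\[G:=\{(z,y)\in B\mid y-y^{(1)}=z\zeta\},\qquad e(z,y):=z.\]
By Lemma \ref{lemma basic}(iii), $x\in B$ lies in $G$ if and only if $x(\tau m)=x(m)^q$ for all $m\in M_\infty$. Hence $G$ is a closed $\Oi$-submodule. The kernel of $e$ on $G$ is $0\times\Lambda$, which we identify with $\Lambda$.

For $v\in\Lambda_K$, evaluation at $v$ is the element $P(v):=(s(v),\pr(v))$ of $G$. The map $P$ is $\Ox$-linear and restricts to the identity on $\Lambda$. It extends to a continuous $\Oi$-linear map on $\Lambda_\infty=\Oi\otimes_\Ox\Lambda_K$. By continuity,
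\begin{equation}\label{eq evaluation}
P(v)(m)=m(v)\qquad\text{for all }v\in\Lambda_\infty,\ m\in M'_\infty.
\end{equation}

\subsection{The identity component as a union of discs}

For $\nu\in|\Cx|$, the open subspace $Y_\nu:=\{\chi\in\hat\Lambda\mid|\zeta(\chi)|<\nu^{-1}\}$ is the annihilator of a finite subspace $W_\nu\subseteq\Lambda$. Set
\[D_\nu:=\{(z,y)\in G\mid|z|\leq\nu,\ |y(\chi)|<1\text{ for all }\chi\in Y_\nu\},\qquad G^\circ:=\bigcup_\nu D_\nu.\]
The $D_\nu$ are open subspaces of $G$ which increase with $\nu$, and $D_\nu\cap\Lambda=W_\nu$. By a \emph{parametrized disc} we mean an additive series with coefficients in $B$ which converges on a closed disc, of radius in $|\Cx|$, and takes values in $G$.

\begin{lemma}\label{lemma discs}
There is a bijective parametrized disc $\gamma_\nu:\{|w|\leq R_\nu\}\to D_\nu$ whose inverse $w_\nu$ is the restriction of a continuous $\C$-linear form on $B$. The map $e\circ\gamma_\nu$ has derivative $1$ and image $\{|z|\leq\nu\}$. Every parametrized disc on which $|e|\leq\nu$ has image in $D_\nu$.
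\end{lemma}
\begin{proof}
Write $W:=W_\nu$, choose a complement $\Lambda=W\oplus\Lambda_2$, and decompose $\zeta=\zeta_1+\zeta_2$ and $y=y_1+y_2$ accordingly. Then $\|\zeta_2\|<\nu^{-1}$, while $|\zeta_1(\chi)|\geq\nu^{-1}$ for every nonzero linear form $\chi$ on $W$. For $(z,y)\in G$ with $|z|\leq\nu$, the difference $y_2-\sum_{i\geq0}(z\zeta_2)^{(i)}$ lies in $\Lambda_2$, and it vanishes exactly on $D_\nu$. An additive series with values in $\F_q$ is zero, so the last claim follows.

It remains to parametrize the solutions of $y_1-y_1^{(1)}=z\zeta_1$ with $|z|\leq\nu$. Let $l:=\dim W$. If $l=0$ we take $w=z$. Otherwise, the coordinates of $\zeta_1$ are independent over $\F_q$, so any $l$ consecutive twists of $\zeta_1$ form a basis of $\C\otimes W$. Let $\mu$ be the $\C$-linear form with $\mu(\zeta_1)=1$ and $\mu(\zeta_1^{(-i)})=0$ for $0<i<l$. Its twists satisfy $\mu^{(i)}(\zeta_1^{(j)})=\delta_{ij}$ for $0\leq j\leq i<l$. Hence $\mu,\dots,\mu^{(l-1)}$ form a basis of the dual space, so do $\mu^{(1)},\dots,\mu^{(l)}$, and $\mu^{(l)}(\zeta_1)\neq0$. In terms of $x_i:=\mu^{(i)}(y_1)$, our equation is equivalent to
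\[x_i=x_{i-1}^q\quad(0<i<l),\qquad x_l-x_{l-1}^q=\mu^{(l)}(\zeta_1)\,z.\]
Thus the solutions are parametrized bijectively by $w:=x_0$, and $y_1$ and $z$ are additive polynomials in $w$. From $z=w-\mu(y_1^{(1)})$ we get $dz/dw=1$. The zeros of $z(w)$ correspond to the elements of $W$.

Define $R_\nu$ by $\|z\|_{R_\nu}=\nu$. We claim that all zeros of $z(w)$ lie in the disc $|w|\leq R_\nu$. If not, some nonzero form $\chi$ on $W$ kills all the zeros which do. The polynomial $y_1(\chi)-y_1(\chi)^q=\zeta_1(\chi)z$ has norm at least $1$ on the disc, so $y_1(\chi)$ has norm at least $1$ and takes the value $1$ there. This gives a zero of $z$ in the disc at which $\chi=1$, a contradiction. By the claim, $|z|\leq\nu$ is equivalent to $|w|\leq R_\nu$.
\end{proof}

For $\nu\leq\nu'$, the additive series $w_{\nu'}\circ\gamma_\nu$ is injective and has derivative $1$, so it is an isometry of its disc onto itself. We can therefore define $|x|:=|w_\nu(x)|$ on $G^\circ$, independently of $\nu$, and $D_\nu=\{x\in G^\circ\mid|x|\leq R_\nu\}$. The radii $R_\nu$ increase strictly to a limit $R_\infty\leq\infty$. We set $L:=\Lambda\cap G^\circ$.

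\begin{lemma}\label{lemma schwarz}
Each $[b]$ preserves $G^\circ$, is given by additive series in the coordinates $w_\nu$, and satisfies $|[b]x|\leq|x|$. If $R_\infty<\infty$, we can rescale $s$ so that $R_\infty=1$, and then there is $n\geq1$ such that $|[\pi]x|=|x|^{q^n}$ whenever $|x|$ is close to $1$.
\end{lemma}
\begin{proof}
The composition $[b]\circ\gamma_\nu$ is a parametrized disc, and $|e|$ is bounded on it uniformly in $b$. So there is a single $\nu'$ with $[b]D_\nu\subseteq D_{\nu'}$ for all $b$, and $w_{\nu'}\circ[b]\circ\gamma_\nu$ is an additive series. Thus $[b]$ maps the disc of radius $R$ onto a disc of some radius $\sigma_b(R)$, and $\sigma_b(R)/R$ is nondecreasing. If $\sigma_b(R)>R$ for some $R\leq R_\nu$, then $\sigma_{b^j}(R)\to\infty$, which contradicts $\sigma_{b^j}(R)\leq R_{\nu'}$. Hence $\sigma_b(R)\leq R$. Since $[\pi^j]\circ\gamma_\nu\to0$ uniformly, $\sigma_\pi(R)<R$.

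Assume $R_\infty<\infty$. Then $L$ is infinite, because $\nu=R_\nu\prod_{\lambda\in W_\nu\setminus\{0\}}R_\nu/|\lambda|$ is unbounded. The map $[t^{-1}]$ sends the infinite space $L\cap t\Lambda$ injectively into $L$, so $[t^{-1}]G^\circ$ is contained in no $D_\nu$. Being a union of discs around $0$, it equals $G^\circ$. Hence $[\pi]$ is also surjective on $G^\circ$.

It follows that $[t^{-1}]$ has finitely many zeros in each $D_\nu$. As $e(G^\circ)=\C$, the quotient $G/G^\circ\cong\Lambda/L$ is countable, so the kernel of $[t^{-1}]$ on $G$ is countable. By Lemma \ref{lemma action} it is also a Zariski closed subset of a finite-dimensional $\C$-vector space. It is therefore finite, and so is the kernel of $[\pi]$.

Consequently $|[\pi]x|=c|x|^{q^n}$ for $|x|$ close to $R_\infty$, with $c\in|\Cx|$ and $n\geq0$. Surjectivity gives $cR_\infty^{q^n}=R_\infty$, and then $\sigma_\pi(R)<R$ forces $n\geq1$. So $R_\infty\in|\Cx|$. Rescaling $s$ rescales $e$ and all the $w_\nu$, so we can arrange $R_\infty=1$, whence $c=1$.
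\end{proof}

\subsection{A global coordinate}

Since $\C$ is not spherically complete, it is not automatic that an increasing union of closed discs is a disc. When $R_\infty$ is finite, we overcome this by means of the endomorphism $[\pi]$.

We call \emph{coordinate} on $D_\nu$ any function $u\circ w_\nu$, where $u=z+\sum_{j\geq1}u_jz^{q^j}$ converges for $|z|\leq R_\nu$ and $|u_j|<R_\nu^{1-q^j}$ for all $j\geq1$. Such series form a group under composition, and a coordinate on $D_\nu$ restricts to a coordinate on every smaller $D_{\nu'}$.

\begin{prop}\label{prop coordinate}
There is a function $w$ on $G^\circ$ which is a coordinate on every $D_\nu$.
\end{prop}
\begin{proof}
If $\nu\leq\nu'\leq\nu''$, then $|w_{\nu''}-w_{\nu'}|\leq R_\nu^q/R_{\nu'}^{q-1}$ on $D_\nu$. So if $R_\infty=\infty$ we can take $w:=\lim w_\nu$.

Suppose $R_\infty=1$, and let $n$ be as in Lemma \ref{lemma schwarz}. Choose $\varepsilon<1$ such that $|[\pi]x|=|x|^{q^n}$ for $|x|\geq\varepsilon$. Among the discs $D_\nu$ choose an increasing exhausting sequence, relabeled $D_1,D_2,\dots$, with radii $R_l>\varepsilon$. In any coordinate $w_l$ on $D_l$, the map $[\pi]$ is a series $f_l=\sum_ib_{l,i}z^{q^i}$, whose Newton polygon gives
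\begin{equation}\label{eq coefficients}
|b_{l,i}|\leq\varepsilon\quad(i<n),\qquad|b_{l,n}|=1,\qquad|b_{l,i}|<R_l^{q^n-q^i}\quad(i>n).
\end{equation}

We expand coordinates at $0$ as formal series in $e$. We claim that, for $k\geq1$, if there are coordinates $(w_l)_l$ which all agree modulo $e^{q^k}$, then there are new ones with the same truncation modulo $e^{q^k}$ which all agree modulo $e^{q^{k+1}}$.

Fix $l$ with $\varepsilon\leq R_l^{q^{n+k}}$. For $m\geq l$ write $w_m=u\circ w_l$ on $D_l$, where
\[u=z+\delta_mz^{q^k}+\sum_{j>k}u_jz^{q^j}.\]
Comparing the coefficients of $z^{q^p}$ in $f_m\circ u=u\circ f_l$, we get
\[\sum_{i+j=p}b_{m,i}u_j^{q^i}=\sum_{i+j=p}u_jb_{l,i}^{q^j},\]
where $u_0=1$, $u_k=\delta_m$, and $u_j=0$ for $0<j<k$. On both sides, the terms with $i<n$ have norm at most $\varepsilon R_l^{-q^p}$. Taking $p=n$ and $p=n+k$, we obtain
\[|b_{m,n}-b_{l,n}|\leq\varepsilon R_l^{-q^n},\qquad\bigl|b_{m,n}\delta_m^{q^n}+b_{m,n+k}-b_{l,n}^{q^k}\delta_m-b_{l,n+k}\bigr|\leq1.\]
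The first bound and $|\delta_m|<R_l^{1-q^k}$ give $|(b_{m,n}-b_{l,n})\delta_m^{q^n}|\leq1$. Consider the polynomial
\[\Psi(x):=b_{l,n}x^{q^n}-b_{l,n}^{q^k}x-b_{l,n+k},\]
which does not depend on $m$. By \eqref{eq coefficients},
\[|\Psi(\delta_m)|\leq\max(1,|b_{m,n+k}|)<\bigl(R_m^{1-q^k}\bigr)^{q^n}.\]
As $\Psi$ has degree $q^n$ and its leading coefficient is a unit, it has a root $x$ with $|x-\delta_m|<R_m^{1-q^k}$. There are finitely many roots, so one of them works for infinitely many $m$. For those $m$, we replace $w_m$ by the coordinate $w_m+(x-\delta_m)w_m^{q^k}$. On the remaining discs we use restrictions of these. This proves the claim.

The hypothesis of the claim holds for $k=1$. By induction we obtain a formal series $w$ such that each of its truncations is the truncation of a coordinate on every $D_l$. If we write $w=u\circ w_l$ formally, then $|u_j|<R_l^{1-q^j}$ for all $j\geq1$. So $w$ converges on $D_{l-1}$ and is a coordinate there. These functions have the same expansion at $0$, hence they glue.
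\end{proof}

\subsection{The main theorems in arbitrary rank}

\begin{teo}\label{teo bijection}
Theorem \ref{teo construction} gives a bijection from the isomorphism classes of triples $(G,\Lambda,P)$, where $(\Lambda,P)$ is a lattice in $G$ and $\hgt G\leq\rk\Lambda$, to the isomorphism classes of acyclic uniformizable Drinfeld shtukas.
\end{teo}
\begin{proof}
An isomorphism of discs multiplies all radii by one constant, so it preserves $\cF$ and $\cF'$. Hence the map is well defined on isomorphism classes.

\emph{Surjectivity.} Given a shtuka, construct $G$ and $P$ as above, and use $w$ to identify $G^\circ$ with $\C$ or $\m$. We have $\|[b]\|_\rho\leq\rho$ and $\|[\pi]\|_\rho<\rho$ for all $\rho$. Thus $b\mapsto[b]'(0)$ is a point near infinity. If $G^\circ=\C$, each $[b]$ is a homothety. If $G^\circ=\m$, each $[b]$ has integral coefficients and $[\pi]$ has Weierstrass degree $q^n$. In that case $d$ divides $n$, because the reduction of $[\pi]$ commutes with the action of $\F_{q^d}\subseteq\Oi$.

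Since $e(G^\circ)=\C$, we have $G=G^\circ+\Lambda$. Since $G^\circ$ is open and $[\pi^j]\to0$, the module $G/G^\circ$ is a torsion quotient of $\Lambda_\infty$, so it has the form $(K_\infty/\Oi)^k$. Condition (L1) holds because each $W_\nu$ is finite, and (L3) holds because $e\circ P=s\neq0$. So we have a lattice in an analytic $\Oi$-module.

On $G^\circ$, the function $e$ is an unbounded additive series with derivative $1$ and kernel $L$. Hence $L$ is thick, $\hgt G\leq\rk\Lambda$ by Proposition \ref{prop growth}, and $e=e_L$ by Lemma \ref{lemma liouville}. By the uniqueness in Proposition \ref{prop limits}(iii), the function $(z,y)\mapsto y(\chi)$ is $y_\chi$. Now \eqref{eq evaluation} says that $\omega_\Lambda=s$ and $y_\chi\circ P=m_\chi$. So $\cF\circ P$ and $\cF'\circ P$ are the modules $M_\infty$ and $M'_\infty$ of the given shtuka, and these determine it by Lemma \ref{lemma basic}(i).

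\emph{Injectivity.} Start from a triple $(G_1,\Lambda,P_1)$, with functions $e_1$ and $y_\chi$, and let $(G,\Lambda,P)$ be built from its shtuka. It suffices to show that the two triples are isomorphic. Set
\[\iota(x):=\bigl(e_1(x),\ \chi\mapsto y_\chi(x)\bigr)\qquad(x\in G_1).\]
On a closed subdisc of $G_1^\circ$ where $|e_1|\leq\nu$, equation \eqref{eq AS} gives $y_\chi=\sum_i(\zeta(\chi)e_1)^{q^i}$ for all $\chi\in Y_\nu$. As $Y_\nu$ is open of finite codimension, $\iota$ restricts to a parametrized disc in $G$. Moreover $\iota\circ P_1$ is the identity on $\Lambda$, so $\iota$ maps $G_1$ to $G$. It is bijective, since both groups are extensions of $\C$ by $\Lambda$.

As a form on $M'_\infty\cong\cF'$, $\iota(x)$ is evaluation at $x$. Hence $\iota\circ P_1=P$, and $\iota$ is $\Ox$-linear, so $\Oi$-linear by continuity. The image of $G_1^\circ$ is a union of discs around $0$ on which $e$ is unbounded, so it is $G^\circ$. Finally, $w\circ\iota$ is a bijective additive series with nonzero derivative, hence an invertible one.
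\end{proof}

\begin{teo}\label{teo identity}
Consider an acyclic uniformizable Drinfeld shtuka, with lattice $\Lambda$. For a suitable choice of $s$ we have $s=\omega_\Lambda$ and $s_*=\zeta_\Lambda$. For every choice of $s$ and every $k\in\mathbb{Z}$,
\[\zeta_\Lambda\cdot\omega_\Lambda^{(k)}=s_*\cdot\tau^ks\]
is a rational differential on $X_\C$. The differential $h:=\zeta_\Lambda\cdot\omega_\Lambda$ satisfies $\Div(h)\geq-\xi-\eta$. If $\xi\neq\eta$, then $\res_\xi h=1$ and $\res_\eta h=-1$.
\end{teo}
\begin{proof}
The first claim follows from Theorems \ref{teo construction} and \ref{teo bijection}. The map $\tau$ is bijective on rational sections, so $s_*\cdot\tau^ks$ is rational. Replacing $s$ by $cs$ replaces $s_*$ by $c^{-1}s_*$; we then compute $\omega_\Lambda$ and $\zeta_\Lambda$ in the coordinate $cw$, which rescales them in the same way. As $s\in H^0(\M(\eta))$ and $s_*\in H^0(\N(\xi))$, the bound on the divisor is clear. If $\xi\neq\eta$, then $s$ is a section of $\M$ at $\xi$, so $\res_\xi h=\partial(s)=1$. The residue theorem gives the other value.
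\end{proof}

\section{Special functions in rank one}\label{section rank one}

In this section we derive Theorem \ref{A}. The point is that, in rank $1$, the hypotheses of Theorem \ref{teo identity} follow from the position of the legs.

Let $\xi,\eta$ be near infinity, with $\eta\neq\xi^{(i)}$ for all $i\in\mathbb{Z}$. Let $V$ be an effective divisor of degree $g$ and $f$ a rational function with
\[\Div(f)=V^{(1)}-V+\xi-\eta^{(1)}.\]
Such pairs exist by Lang's theorem for the Jacobian. They define the shtuka
\[\M:=\cO(V-\eta),\qquad\M':=\cO(V),\qquad\tau m:=fm^{(1)},\qquad s:=1.\]
Multiplying $f$ by a constant does not change its isomorphism class, and amounts to rescaling $s$.

\begin{lemma}\label{lemma rank one}
This shtuka is acyclic and uniformizable, and $V\not\geq\mathfrak{p}$ for every closed point $\mathfrak{p}$ of $X$.
\end{lemma}
\begin{proof}
An invariant rational section of $\M$ or of its dual would give a divisor $E$ with $\xi-\eta^{(1)}=E^{(1)}-E$. Adding up the multiplicities over all twists of $\xi$, we would get $1=0$. So Lemma \ref{lemma vanishing} applies, and $\M$ is acyclic. It also applies to $\M(-\mathfrak{p})$, which has nonzero $H^1$, and gives $H^0(\cO(V-\mathfrak{p}))=0$.

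Extend the divisors to $X_{\cO_\C}$, scale $f$ so that its divisor there is horizontal, and denote reductions by a bar. Since the legs reduce to points over $\infty$, $\tau$ is bijective on the invertible $\cO_\C\ho A$-module $M^\circ$ of formal sections of $\cO(V)$.

The Frobenius permutes transitively the points over $\infty$. So there is a divisor $E$, equal to $\bar V$ away from $\infty$, with $\Div(\bar f)=E^{(1)}-E$. The class of $E$ is invariant, hence it contains an $\F_q$-rational divisor: $E=E_0+\Div(u)$. After scaling $u$ we have $\bar f=u^{(1)}/u$. Thus the reduction of $M^\circ$ is $\overline{\F}_q\otimes u^{-1}\mathfrak{a}$, where $\mathfrak{a}:=H^0(\Spec A,\cO(E_0))$, and $u^{-1}\mathfrak{a}$ is fixed by $\tau$. If $m\in M^\circ$ lifts a fixed element, then $\tau^jm$ converges to its unique fixed lift. We get a map $\cO_\C\ho\mathfrak{a}\to M^\circ$ compatible with $\tau$, which is an isomorphism by Nakayama's lemma.
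\end{proof}

\begin{teo}\label{teo rank one}
There is a unique differential $h$ with $\Div(h)\geq V-\xi-\eta$ and $\res_\xi h=1$. Let $(G,\Lambda,P)$ be the triple attached to the shtuka, and scale $f$ so that $s=\omega_\Lambda$. Then
\[\Sf(f)=\frac{h}{\zeta_\Lambda}\cdot\Hom_A(\Omega,\Lambda).\]
If $\eta$ lies over $\infty$ then $G=\C$. Otherwise $G=G^\circ$ is a formal module of height $1$.
\end{teo}
\begin{proof}
The differentials with divisor at least $V-\xi-\eta$ form the line $H^0(\N(\xi))$. By Theorem \ref{teo identity}, $h=s_*\cdot s=\zeta_\Lambda\cdot\omega_\Lambda$ is its unique element with residue $1$ at $\xi$. Since $\Hom_A(\Omega,\Lambda)$ is the inverse of the invertible module $\Lambda^\vee$, we must prove that $\Sf(f)=(\Lambda^\vee)^{-1}\omega_\Lambda$.

Identify $\Lambda^\vee$ with a fractional ideal $\mathfrak{a}$. We have $\omega_\Lambda^{(1)}=f\omega_\Lambda$, which gives one inclusion. Conversely, the fixed subfield of the field $\C\ho K$ is $K$, so every element of $\Sf(f)$ has the form $b\omega_\Lambda$ with $b\in K$. As an element of $\mathfrak{a}\T$, the function $\omega_\Lambda=s$ vanishes exactly along the part of $V$ which is not near infinity. If $b\mathfrak{a}$ had a pole at a prime $\mathfrak{p}$ of $A$, then $b\omega_\Lambda\in\T$ would force $V\geq\mathfrak{p}$. Lemma \ref{lemma rank one} excludes this, so $b\in\mathfrak{a}^{-1}$.

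We have $\hgt G\leq1$. If $G\neq G^\circ$, then $G^\circ=\C$ and $P^{-1}(G^\circ)$ is compact, so $L$ is finite and $e$ is a polynomial, of degree $q^i$ say. Then \eqref{eq pole} gives $\eta=\xi^{(i)}$, which is excluded. So $G=G^\circ$, and the last claim follows from Lemma \ref{lemma spaces}.
\end{proof}

\begin{oss}\label{oss ferraro}
Let us recover \cite[Thm.~A]{Fer1}. Assume $d=1$, and consider the shtuka of the lattice $P:I\to\C$, $a\mapsto\rho_Ia$, with $\xi=\Xi$. Here $\eta=\infty$, $e=\exp_\phi$ and $\zeta_\Lambda=-\rho_I^{-1}\zeta_I$. Since $\phi_a(\omega_\Lambda)=a\omega_\Lambda$, the function $f=\omega_\Lambda^{(1)}/\omega_\Lambda$ is the shtuka function of $\phi$, and $\Sf(f)$ is its module of special functions (\cite[Lemma 3.6, Rmk.~3.10]{ANT}). By the last claim of Lemma \ref{lemma rank one}, $f$ determines $V$, which is thus the Drinfeld divisor.

Write $\Omega=J^{-1}\varpi$ and $\Div(h)=V+V'-\Xi-\infty$. Theorem \ref{teo rank one} gives $\Sf(f)=\rho_Ih_0\zeta_I^{-1}\cdot IJ$, where $h_0:=h/\varpi$ has divisor
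\[V+V'-J-\Xi-(2g-\deg J-1)\infty.\]
This is the divisor found in \cite{Fer1}, where $V'$ is called $V_*^{(1)}$. As $h$ has a simple pole with residue $-1$ at $\infty$, the sign of $h_0$ lies in $\F_q^\times$, and we make it $1$ by scaling $\varpi$. By its uniqueness, $h$ is defined over the Hilbert class field, as $V$ and $\Xi$ are.
\end{oss}

\begin{ex}\label{ex line}
We prove \eqref{eq example}. Let $A=\Lambda=\F_q[t]$ and $\pi=t^{-1}$, and let $G=\m$ with $[\pi]z=\alpha z+z^q$. Given $u_0$ with $|\alpha|<|u_0|^{q-1}<1$, choose $(u_k)_{k\in\mathbb{Z}}$ with $[\pi]u_{k+1}=u_k$, and define $P$ by $P(t^k)=u_k$. We have $|u_k|=|u_0|^{q^{-k}}$ for $k\geq-1$, which implies (L1) and (L3).

Height and rank are both $1$, so $\beta:=\pi(\eta)$ is nonzero. In fact $|\beta|=|u_0|^{q-1}$, because this is the value of $\Phi_L(|u_{k-1}|)/\Phi_L(|u_k|)$ for all $k\geq0$. In particular $\beta\neq\alpha$. Since $\M'$ has degree $0$, $\omega_\Lambda/dt$ is a unit of $\T$, and $\omega_\Lambda^{(1)}/\omega_\Lambda$ has divisor $\xi-\eta^{(1)}$. This determines $\omega_\Lambda$ up to a constant $c'$, while Theorem \ref{teo identity} determines its product with $\zeta_\Lambda$:
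\[\omega_\Lambda=c'\prod_{i\geq0}\frac{1-\beta^{q^{i+1}}t}{1-\alpha^{q^i}t}\,dt,\qquad\zeta_\Lambda\cdot\omega_\Lambda=\frac{(\beta-\alpha)\,dt}{(1-\alpha t)(1-\beta t)}.\]
Dividing the second formula by the first gives \eqref{eq example}.
\end{ex}

\end{document}
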